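\documentclass[amsmath,amssymb,aps,pra,reprint]{revtex4-1}

\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Proof}{\noindent\textbf{Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Entanglement-assisted quantum codes from Steiner designs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Fujiwara, Clark, Vandendriessche, De Boeck, and Tonchev on high-rate quantum low-density parity-check codes that require one ebit. The difficult ingredient of that theorem is Hillebrandt's lower bound on the rank of a Steiner $2$-design. We obtain it by exhibiting two matrices of small rank whose entrywise product is block diagonal. The same product sharpens the upper bound on the dimension of the codes. We also give direct proofs for the two companion constructions and for the projective and affine geometry codes of odd order.
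\end{abstract}

\maketitle

\section{Introduction}

This paper simplifies the proof of the main construction of Fujiwara, Clark, Vandendriessche, De Boeck, and Tonchev \cite{FCVBT}, their High-Rate 1-Ebit Code theorem (Theorem 7 there, Theorem \ref{main} here).

The entanglement-assisted formalism of Brun, Devetak, and Hsieh \cite{BDH} turns any binary parity-check matrix into a quantum code, at a cost in shared entanglement. The theorem in question says that a Steiner $2$-design with odd replication number gives a low-density parity-check (LDPC) code for which the cost is one ebit, and it bounds the dimension from both sides. Fujiwara and Tonchev \cite{FT} later showed that all regular codes of girth six built from one parity-check matrix and one ebit arise in this way.

Every assertion of the theorem is immediate except the upper bound on the dimension. For this, both \cite{FCVBT} and \cite{FT} quote a rank inequality of Hillebrandt \cite{Hil}. The closest related results are the bound of Bruen and Ott \cite{BO} and its extensions by de Caen, Godsil, and Royle \cite{CGR}.

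As we recall it, the established approach to such bounds runs as follows; we have not been able to consult the full texts of \cite{Hil,BO,CGR}. One tensors the incidence matrix, of rank $\rho$, with its transpose and restricts to incident point-block pairs. One shows that the resulting operator is invertible on the cycle space of the Tanner graph (the Steinberg module), and one computes the dimension of that space using connectivity. This bounds $\rho^2$ from below. A further argument is needed to replace $\rho^2$ by $\rho(\rho-1)$, as the theorem requires.

We keep the idea of multiplying two copies of the incidence matrix. It also underlies the fooling-set bound of Dietzfelbinger, Hromkovi\v{c}, and Schnitger \cite{DHS} (see \cite{FHLT}). Our change is to fix a point $o$, discard the blocks through $o$ in one factor, and subtract them in the other. The product is then block diagonal, so no cycle space is needed. The discarded blocks also account for the factor $\rho-1$, so no further argument is needed either.

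Section \ref{designs} proves the theorem and its two companions. Section \ref{geometry}, which is not needed for the main proof, treats the geometric codes of odd order. Section \ref{conclusion} contains concluding remarks.

\section{\label{designs}Codes from Steiner 2-designs}

Subsection \ref{prelim} fixes the notation, and Subsection \ref{constructions} contains the proofs.

\subsection{\label{prelim}Preliminaries}

A \textit{Steiner $2$-design} $S(2,\mu,v)$ consists of $v$ \textit{points} and a family of $\mu$-sets of points, called \textit{blocks}, such that any two points lie in exactly one block. As in \cite{FCVBT}, designs are nontrivial: $v>\mu\geq2$. The blocks through a point partition the other points. Hence the number $r$ of blocks through a point and the total number $b$ of blocks are
\[
r=\frac{v-1}{\mu-1},\qquad b=\frac{vr}{\mu}.
\]
The \textit{incidence matrix} $H=(h_{x,B})$ is the $v\times b$ matrix with $h_{x,B}=1$ if $x\in B$ and $h_{x,B}=0$ otherwise. Its \textit{girth} is the length of a shortest cycle in the \textit{Tanner graph}, which joins each point to the blocks containing it. We write $I$ and $J$ for identity and all-one matrices. Matrices are over $\mathbb{F}_2$ unless stated otherwise.

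An $[[n,k;c]]$ \textit{entanglement-assisted quantum error-correcting code} (EAQECC) encodes $k$ qubits into $n$ qubits using $c$ ebits. The EAQECC \textit{corresponding} to a binary matrix $H$ with $n$ columns is the one given by the Calderbank-Shor-Steane construction \cite{BDH,HBD}. Its parameters are
\begin{equation}\label{css}
c=\rk HH^T,\qquad k=n-2\rk H+c.
\end{equation}
Following \cite{FCVBT}, its distance $d$ means the minimum distance of the binary code with parity-check matrix $H$.

We use one standard fact about the entrywise product:
\begin{equation}\label{product}
\rk(P\circ Q)\leq \rk P\cdot\rk Q.
\end{equation}
To see it, write $P$ and $Q$ as sums of $\rk P$ and $\rk Q$ matrices of rank one, and expand using $(uw^T)\circ(u'w'^T)=(u\circ u')(w\circ w')^T$.

\subsection{\label{constructions}The general constructions}

We begin with the new proof of the rank inequality.

\begin{theorem}[Hillebrandt \cite{Hil}]\label{rank}
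Over any field, the rank $\rho$ of the incidence matrix of an $S(2,\mu,v)$ satisfies
\[
\rho(\rho-1)\geq\frac{(v-1)(v-\mu)}{\mu}.
\]
\end{theorem}

\Proof
Fix a point $o$, and let $ox$ denote the block through $o$ and a point $x\neq o$. Index rows and columns by the pairs $(x,B)$ with $x\in B$ and $o\notin B$, and define
\begin{align*}
P_{(x,B),(y,C)}&=h_{x,C},\\
Q_{(x,B),(y,C)}&=h_{y,B}-h_{y,ox}.
\end{align*}
Up to repeating and deleting coordinates, each row of $Q$ is a difference of two columns of $H$, so $\rk Q\leq\rho$. Likewise, each column of $P$ is a column of $H$ that vanishes at $o$. Such columns span a proper subspace of the column space of $H$, so $\rk P\leq\rho-1$.

Consider the entry of $P\circ Q$ in position $((x,B),(y,C))$. It is zero unless $x\in C$, so let $x\in C$. Then $C$ meets $ox$ only in $x$.
\begin{itemize}
\item If $C\neq B$, then $C$ also meets $B$ only in $x$. Since $y\in C$, we have $h_{y,B}=h_{y,ox}$, and the entry is $0$.
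\item If $C=B$, the entry is $1-h_{y,ox}$, which is $0$ for $y=x$ and $1$ for $y\neq x$.
\end{itemize}
Thus $P\circ Q$ is block diagonal, with one $\mu\times\mu$ matrix $J-I$ for each of the $b-r$ blocks missing $o$. As $\rk(J-I)\geq\mu-1$, inequality (\ref{product}) gives
\[
\rho(\rho-1)\geq(b-r)(\mu-1)=\frac{(v-1)(v-\mu)}{\mu}.
\]
\qed

Since $\rho\geq1$, solving the quadratic inequality yields
\begin{equation}\label{L}
L:=\left\lceil\frac12+\sqrt{\frac14+\frac{(v-1)(v-\mu)}{\mu}}\right\rceil\leq\rho\leq v,
\end{equation}
where the last inequality holds because $H$ has $v$ rows. The main theorem now follows as in \cite{FCVBT}.

\begin{theorem}[One-ebit codes \cite{FCVBT}]\label{main}
Let $H$ be the incidence matrix of an $S(2,\mu,v)$ with $r$ odd. Then $H$ has row weight $r$, column weight $\mu$, and girth six. The corresponding $[[n,k;c]]$ \textup{EAQECC} has
\[
n=\frac{v(v-1)}{\mu(\mu-1)},\qquad c=1,
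\]
\[
\frac{vr}{\mu}-2v+1\leq k\leq\frac{vr}{\mu}-2L+1.
\]
\end{theorem}

\Proof
The weights and the length $n=b$ were computed above. The Tanner graph is bipartite, and it has no $4$-cycle because two points share only one block. Two points of a block and a point outside it give a $6$-cycle. The entries of $HH^T$ are $r$ on the diagonal and $1$ elsewhere, so $HH^T=J$ and $c=1$. Hence $k=b-2\rho+1$ by (\ref{css}), and (\ref{L}) gives both bounds.\qed

This completes the proof of the main theorem. Note that (\ref{css}) conceals no work here, since the extra column device of \cite{MMM} describes the code directly. Append to $H$ an all-one column for the receiver's qubit. The new matrix $\tilde H$ satisfies $\tilde H\tilde H^T=J+J=0$, and it has rank $\rho$ because the new column is the sum of the old ones. Its rows therefore give commuting $X$-type and $Z$-type Pauli operators on $n+1$ qubits, of which $2\rho$ are independent. Their joint fixed space encodes $n+1-2\rho$ qubits. Each of $X$, $Y$, $Z$ on the receiver's qubit anticommutes with one of these operators, so that qubit is half of an ebit.

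Over $\mathbb{F}_2$, the same product gives slightly more than the main theorem needs.

\begin{theorem}\label{sharper}
The binary rank $\rho$ of an $S(2,\mu,v)$ satisfies
\begin{align*}
\rho(\rho-1)&\geq\frac{(v-1)(v-\mu)}{\mu-1}&&\text{if $\mu$ is even,}\\
(\rho-1)^2&\geq\frac{(v-1)(v-\mu)}{\mu}&&\text{if $\mu$ is odd.}
\end{align*}
\end{theorem}

\Proof
If $\mu$ is even, then $(J-I)^2=I$, so $P\circ Q$ has rank $(b-r)\mu=r(v-\mu)$. If $\mu$ is odd, the columns of $H$ have odd weight while their differences have even weight, so $\rk Q\leq\rho-1$.\qed

For an $S(2,4,16)$, for example, the bound $k\leq5$ of Theorem \ref{main} becomes $k\leq3$. The $[[20,3;1]]$ affine plane code of \cite{FCVBT} attains this value. For projective planes, the second inequality is the bound of Bruen and Ott \cite{BO}.

The two companion constructions, Theorems 8 and 9 of \cite{FCVBT}, take only a few more lines. The girth argument above applies to both. The rank theorem of Hamada quoted there is not needed.

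\begin{theorem}[Companion codes \cite{FCVBT}]\label{companions}
Let $H$ be the incidence matrix of an $S(2,\mu,v)$.
\begin{enumerate}
\item[(i)] If $r$ is even, the code corresponding to $H$ has $n=b$ and $c=v-1$. Its dimension is $b-v+1$ for even $\mu$, and $b-v\pm1$ for odd $\mu$.
\item[(ii)] For any $r$, the code corresponding to $H^T$ has $n=v$, $c\geq1$, and $k\leq v-2L+c$.
\end{enumerate}
\end{theorem}

\Proof
(i) Here $HH^T=J+I$, and $v=r(\mu-1)+1$ is odd. The kernel of $J+I$ thus consists of the two constant vectors, so $v-1=c\leq\rho\leq v$. If $\mu$ is even, the rows of $H$ sum to zero and $\rho=v-1$. Now apply (\ref{css}).

(ii) Two blocks through a common point give a nonzero entry of $H^TH$. Apply (\ref{css}) and (\ref{L}).\qed

\section{\label{geometry}Geometric codes of odd order}

Let $q$ be an odd prime power. The points and lines of $PG(m,q)$ form a design with $\mu=q+1$ and $v=(q^{m+1}-1)/(q-1)$. Those of $AG(m,q)$ form a design with $\mu=q$ and $v=q^m$. In both cases $r=1+q+\dots+q^{m-1}\equiv m\pmod 2$.

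Theorems 28 and 36 of \cite{FCVBT} give the exact parameters of the corresponding codes. Their proofs use rank formulas of Frumkin and Yakir \cite{FY} and Yakir \cite{Y}, a distance theorem of M\"uller and Jimbo \cite{MJ}, and a separate distance argument for projective spaces. We prove both theorems together without these results.

\begin{theorem}[Geometric codes \cite{FCVBT}]\label{geo}
For $q$ odd, the code corresponding to $PG(m,q)$, $m\geq3$, has
\[
n=b,\qquad k=b-2(v-1)+c,\qquad d=2q+2,
\]
and the code corresponding to $AG(m,q)$, $m\geq2$, has
\[
n=b,\qquad k=b-2v+c,\qquad d=2q.
\]
Both have girth six, with $c=1$ for odd $m$ and $c=v-1$ for even $m$.
\end{theorem}

A classical codeword is an \textit{even} set of blocks, that is, a set covering each point an even number of times. The next lemma rearranges the counting in \cite[Theorem 27]{FCVBT} so that it serves both geometries.

\begin{lemma}\label{plane}
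If a plane $\pi$ contains at least two but not all lines of an even set $S$, then $|S|\geq2\mu$.
\end{lemma}

\Proof
Let $i$ lines of $S$ lie in $\pi$, and call the other $j$ lines \textit{outer}. An outer line has at least $\mu-1$ points off $\pi$, each on a different further outer line. So $j\geq\mu$, and we may assume $2\leq i\leq\mu-1$.

Each of the $i$ lines in $\pi$ has at least $\mu+1-i$ points on none of the other $i-1$. Every such point lies on an outer line, and an outer line meets $\pi$ at most once. Hence $j\geq i(\mu+1-i)\geq2\mu-2$, and $i+j\geq2\mu$.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{geo}.}\quad
The girth and the values of $n$ and $c$ come from Section \ref{designs}. Below, $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.

To find the rank, let $X$ be a set of points whose rows sum to zero, so that $X$ meets every line evenly. Take a point $x$ in a plane $\pi$. Summing $|X\cap\ell|$ over the $q+1$ lines $\ell$ of $\pi$ through $x$ shows that $|X\cap\pi|+q[x\in X]$ is even. Thus membership in $X$ is constant on each plane, and hence on the whole space. The set of all points meets every line evenly exactly when $\mu$ is even. So $\rho=v-1$ for $PG(m,q)$ and $\rho=v$ for $AG(m,q)$, which gives $k$.

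Next, let $S$ be a nonempty even set. It contains two intersecting lines, which span a plane $\pi$. By Lemma \ref{plane}, to prove $|S|\geq2\mu$ we may assume that all of $S$ lies in $\pi$. For a line $\ell$ of $\pi$, the number of incidences between the points of $\ell$ and the lines of $S$ is even.

In the projective case this number is $|S|+q[\ell\in S]$. So $S$ contains every line of $\pi$, and $|S|=q^2+q+1\geq2\mu$. In the affine case it is $t+q[\ell\in S]$, where $t$ counts the lines of $S$ outside the parallel class of $\ell$. So $S$ is a union of parallel classes of $\pi$. There are at least two of them, and again $|S|\geq2\mu$.

Finally, we exhibit even sets of size $2\mu$. In $AG(m,q)$, take two parallel classes of a plane. In $PG(m,q)$, take the $2(q+1)$ lines of a hyperbolic quadric in a $3$-dimensional subspace, which cover each point of the quadric twice.\qed

\section{\label{conclusion}Conclusion}

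We have proved the one-ebit theorem of \cite{FCVBT} in full, including the rank inequality on which it rests. The proof uses only the definition of a Steiner $2$-design and the rank of an entrywise product.

Theorem \ref{sharper} is a by-product, and we do not claim priority for its inequalities. We have not revisited the exact parameters of the geometric codes of even order or the subdesign deletion techniques of \cite{FCVBT}.

\end{document}
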